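\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsfonts, amssymb, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{{\em #1.}}{\qquad$\Box$\par\medskip}

\newcommand{\p}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cone}{\mathcal{C}^{\epsilon,G,g}}
\newcommand{\Leps}{\mathcal{L}^\epsilon}
\newcommand{\LT}{\mathcal{L}_T^\epsilon}
\newcommand{\OO}{\mathcal{O}}

\title{Second eigenfunctions for intermittent maps from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Froyland, Murray and Stancevic showed that averaging a Pomeau--Manneville map over a small neighbourhood of its indifferent fixed point creates an eigenvalue of the transfer operator just below $1$. They bounded this eigenvalue from both sides, and proved that the positive part of its eigenfunction converges in $L^1$ to half the invariant density. We give a short, elementary proof. One geometric series supplies a candidate eigenfunction for every $\lambda$ near $1$, and the intermediate value theorem selects the eigenvalue. The same series gives the stationary density of the perturbed map and the conditionally invariant density of the map with a hole. No compactness argument in a function space, fixed point theorem or spectral theory is used, and the bounds on the eigenvalue come out sharper.
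\end{abstract}

\noindent{\em Keywords:\/} Intermittency, metastability, transfer operators, first return maps, regeneration\newline

\noindent 2020 MSC numbers: 37E05, 37C30, 37D25

\section{Introduction}

A real eigenvalue of a transfer operator just below $1$ signals {\em metastability\/}: the sign of its eigenfunction divides phase space into two regions which exchange mass slowly~\cite{DJ99}. For uniformly expanding maps, such eigenvalues and the related rates of escape through holes~\cite{PY79} can be found by perturbing an operator with a spectral gap~\cite{KL09}. A Pomeau--Manneville (PM) map $T(x)\approx x+c_\alpha x^{1+\alpha}$, $0<\alpha<1$, has an absolutely continuous invariant probability measure (ACIM), but no gap to perturb~\cite{PM80,You99}.

Froyland, Murray and Stancevic~\cite{FMS11} nevertheless produced a second eigenvalue for a small random perturbation of $T$. They joined two Young towers, found an invariant set of signed functions on the union, proved it relatively compact, and applied Schauder's theorem. Further fixed point and subsequence arguments gave the other eigenfunctions and their limits. Later work treats holes away from the fixed point~\cite{DF16,DT17} and escape rates for holes shrinking to it~\cite{KM14,BT26}. We know of no later proof of the theorem on the second eigenfunction.

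We reprove the following results. Theorem numbers in~\cite{FMS11} refer to the arXiv version.

\paragraph{The closed system.}
Orbits which land in a neighbourhood of $0$, of size comparable to $\epsilon$, are redistributed over that neighbourhood at random. They then leave it with probability $q\asymp\epsilon^\alpha$ at each step\footnote{Here $a\asymp b$ means that $a/b$ lies between two positive constants.}. The main result of~\cite{FMS11} (Theorems~5.4 and~5.6 there) provides an eigenvalue with $q<1-\lambda^\epsilon<2q$, places its eigenfunction in an invariant set of regular functions, and identifies the limits of the first and second eigenfunctions. Theorems~\ref{th.second} and~\ref{th.interval} contain all of these statements, and improve the bounds to
\[
q<1-\lambda^\epsilon\le q+\OO(\epsilon).
\]

\paragraph{The open system.}
If the neighbourhood is instead a hole, there is an absolutely continuous conditionally invariant measure (ACCIM), which converges to the ACIM as the hole closes \cite[Theorem~4.7]{FMS11}. This is obtained on the way (Theorem~\ref{th.accim}).

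\paragraph{The method and its sources.}
An eigenfunction with eigenvalue $\lambda$ grows by the factor $\lambda^{-1}$ from each level of a tower to the next, so only its values on the base are unknown. We solve the equation on the base for {\em every\/} $\lambda$ near $1$, at the price of an error $D(\lambda)r$. Here $D(\lambda)$ is a number, and $r$ is the density with which orbits come back from the neighbourhood of $0$. The open system requires $D(\lambda)=0$. The closed system requires the returning mass to cancel the error, which is again one equation in one real unknown. All three eigenfunctions thus come from one family, and one limit serves for all of them.

The ingredients are not new. The perturbation, the two towers and the set $\cone$ are from~\cite{FMS11}. Weighting first returns by a power of the spectral parameter is the basis of operator renewal theory~\cite{PS92,Sar02}, and Bonanno and Tikekar~\cite{BT26} use the truncated weighted operator to study escape rates. Lemma~\ref{lem.subtract} is a variant of the coupling step of Korepanov, Kosloff and Melbourne~\cite[Section~3]{KKM19}; see also~\cite{You99,Zwe04}. The series in Lemma~\ref{lem.series} is modelled on the regeneration formula for Markov chains~\cite{Num78}, and restoring lost mass with a prescribed law is familiar from quasi-stationary distributions~\cite{FKMP95}. What matters here is that the restored mass may be {\em negative\/}, so that the series reaches the second eigenfunction as well as the first.

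\paragraph{Outline of the paper.}
Section~\ref{sec.pm} fixes notation and lists the classical facts that we quote. Section~\ref{sec.first} builds the family of candidates and finds the ACIM and ACCIM. Section~\ref{sec.second} treats the perturbed system.

\section{Pomeau--Manneville maps and their first returns}\label{sec.pm}

Let $T:[0,1]\circlearrowleft$ have two increasing, onto branches with breakpoint $x_0$. The branches are $C^2$ with $T'>1$ on $(0,x_0]$ and $[x_0,1]$ respectively, and near $0$
\begin{equation}\tag{T}
T(x)=x+c_\alpha x^{1+\alpha}+\gamma(x),\qquad 0<\alpha<1,\quad c_\alpha>0,\quad \gamma\in C^2,\quad \gamma(0)=0,\quad\gamma'(x)=o(x^\alpha).
\end{equation}
Such a map has a unique ACIM~\cite{Pia80,You99}, whose density we call $f^*$. We write $|\cdot|$ for Lebesgue measure, ignore null sets, and denote the Perron--Frobenius operator of a map $S$ by $\p_S$.

Let $x_j$ be the left preimage of $x_{j-1}$ and put $I_j=(x_j,x_{j-1})$. Let $R$ be the first return time to $Y=[x_0,1]$. The map $T^R$ sends each $Y_k=\{R=k\}$ onto $Y$, with inverse $v_k:Y\to Y_k$, and its Perron--Frobenius operator is
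\[
Pf=\sum_{k\ge1}v_k'\cdot f\circ v_k .
\]
Put $d(x,y)=|x-y|/|Y|\le1$. Like~\cite{FMS11}, we start from the classical tail and distortion estimates (see~\cite[Section~6]{You99}): $|Y_k|\asymp k^{-1-1/\alpha}$, and there are $\beta\in(0,1)$ and $c>0$ with
\begin{equation}\tag{JF}
d(v_kx,v_ky)\le\beta\,d(x,y),\qquad v_k'(x)\le e^{c\,d(x,y)}\,v_k'(y)\qquad(x,y\in Y,\ k\ge1).
\end{equation}
These estimates and the uniqueness of the ACIM are the only dynamical facts that we quote.

\subsection*{The tower and the small parameters}

The tower $\Delta=\{(x,\ell):x\in Y,\ 0\le\ell<R(x)\}$ carries Lebesgue measure on each level. This measure $\nu$ is finite, since $\int R<\infty$. The tower map $F$ raises $\ell$ by one where possible, and otherwise sends $(x,\ell)$ to $(T^Rx,0)$. The projection $\Phi(x,\ell)=T^\ell x$ satisfies $\Phi\circ F=T\circ\Phi$ and
\begin{equation}\label{e.proj}
\Phi(Y_k\times\{\ell\})=I_{k-\ell}\qquad(1\le\ell<k).
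\end{equation}
We identify $Y$ with level $0$ and put $\Pi=\p_\Phi$.

Given $\epsilon>0$, let $n$ be least such that $H=\{R>n\}$ has measure at most $\epsilon$. Then $T(H)=[0,\epsilon_0)$, where $\epsilon_0=x_{n-1}$. Set
\[
\epsilon_1=|H|,\qquad \epsilon_2=|Y_{n+1}|,\qquad q=\epsilon_2/\epsilon_1,\qquad r=v_{n+1}'/\epsilon_2 .
\]
Thus $r$ is a probability density on $Y$. The tail estimate gives
\begin{equation}\label{e.sizes}
q\asymp 1/n,\qquad \epsilon\asymp\epsilon_1\asymp n^{-1/\alpha}=o(q).
\end{equation}
Throughout, $\epsilon$ is sufficiently small and constants do not depend on it. Fix $\kappa$ with $q\le\kappa/n$, and put $\Lambda=1-2\kappa/n$ and $K=e^{3\kappa}$. Then
\begin{equation}\label{e.K}
\Lambda\le1-2q\qquad\text{and}\qquad\Lambda^{-n}\le K .
\end{equation}

\section{Weighted returns, ACIMs and ACCIMs}\label{sec.first}

\subsection{A geometric series on the base}

Fix any $C>c/(1-\beta)$, and let $\K$ be the set of functions $u:Y\to[0,\infty)$ such that
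\begin{equation}\label{e.reg}
u(x)\le e^{C\,d(x,y)}\,u(y)
\end{equation}
for all $x,y$. This convex cone is closed under pointwise limits and contains $r$. Integrating~(\ref{e.reg}) in either variable gives
\begin{equation}\label{e.bounds}
e^{-C}\int u\le u\le M\int u\qquad(u\in\K),\qquad\text{where } M=e^C/|Y|.
\end{equation}
The operator $P$ improves the constant in~(\ref{e.reg}), which leaves room to subtract a multiple of $r$.

\begin{lemma}\label{lem.subtract}
There is a constant $\delta\in(0,\frac12)$ with the following property. If $f\ge0$ is integrable and satisfies~(\ref{e.reg}) within each $Y_k$, then $Pf-tr\in\K$ for every real $t\le2\delta\int f$.
\end{lemma}

\begin{proof}
Put $A=c+\beta C<C$ and $2\delta=e^{-2A}\frac{C-A}{C+A}$. By (JF), both $u=Pf$ and $r$ satisfy~(\ref{e.reg}) with $A$ in place of $C$. This settles the case $t\le0$, and shows that $u\ge e^{-A}|Y|^{-1}\int f$ and $r\le e^A|Y|^{-1}$. Now let $t>0$, fix $x,y$ and write $d=d(x,y)$. The number $p=t\,r(y)/u(y)$ is at most $\frac{C-A}{C+A}$, so $p<1$ and $A\le(1-p)C-pA$. By convexity, $e^{Ad}\le(1-p)e^{Cd}+pe^{-Ad}$. Hence
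\[
(u-tr)(x)\le(e^{Ad}-pe^{-Ad})\,u(y)\le e^{Cd}(1-p)\,u(y)=e^{Cd}\,(u-tr)(y),
\]
and $(u-tr)(y)>0$ because $p<1$.
\end{proof}

Call $w:Y\to[0,\infty)$ a {\em weight\/} if it is constant on each $Y_k$ and $\|w-1\|_{L^1}\le\delta/M$.

\begin{lemma}\label{lem.series}
For each weight $w$, exactly one probability density $u\in\K$ satisfies
\begin{equation}\label{e.base}
u=P(wu)+r\int(1-w)\,u .
\end{equation}
If $\tilde u$ corresponds to another weight $\tilde w$, then $\|u-\tilde u\|_\infty\le M^2\delta^{-1}\|w-\tilde w\|_{L^1}$.
\end{lemma}

\begin{proof}
Define a linear operator on bounded functions by
\[
Bu=P(wu)-r\int(w-1+\delta)\,u,\qquad\text{so that}\qquad\int Bu=(1-\delta)\int u .
\]
Let $u\in\K$. By~(\ref{e.bounds}), $\int wu\le(1+\delta)\int u$, whence $(1-2\delta)\int wu\le(1-\delta)\int u$. This says that $\int(w-1+\delta)u\le2\delta\int wu$, so $Bu\in\K$ by Lemma~\ref{lem.subtract}. Consequently
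\begin{equation}\label{e.decay}
0\le B^ju\le M(1-\delta)^j\int u\qquad(u\in\K,\ j\ge0).
\end{equation}
For a probability density, (\ref{e.base}) reads $u=Bu+\delta r$. By~(\ref{e.decay}), the latter equation has exactly one solution in $\K$, namely
\[
u=\delta\sum_{j\ge0}B^jr,
\]
and this has integral $1$.

For the last claim put $f=(w-\tilde w)\tilde u$, with positive and negative parts $f^\pm$. The functions $e_\pm=Pf^\pm+r\int f^\mp$ lie in $\K$, and each has integral $\|f\|_{L^1}\le M\|w-\tilde w\|_{L^1}$. Subtracting the equations for $u$ and $\tilde u$ gives $u-\tilde u=B(u-\tilde u)+e_+-e_-$. Hence $u-\tilde u=\sum_jB^j(e_+-e_-)$, and~(\ref{e.decay}) gives the bound.
\end{proof}

The weight $w=1$ yields a density $u_*=Pu_*$ which does not depend on $\epsilon$. The function $\varphi_*(x,\ell)=u_*(x)$ is fixed by $\p_F$, so $f^*=\Pi\varphi_*/\int\varphi_*$.

\subsection{Candidate eigenfunctions on the tower}

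Remove from $\Delta$ everything strictly above $H$, leaving
\[
\Delta^+=\{(x,\ell)\in\Delta:\ \ell=0\text{ or }R(x)\le n\}.
\]
The conditional operator $\p_n\psi=\chi_{\Delta^+}\p_F(\chi_{\Delta^+}\psi)$ is given on $\Delta^+$ by
\begin{equation}\label{e.Pn}
\p_n\psi(x,\ell)=\psi(x,\ell-1)\quad(\ell\ge1),\qquad \p_n\psi(\cdot,0)=P\hat\psi,
\end{equation}
where $\hat\psi(x)=\psi(x,R(x)-1)$ on $Y\setminus H$ and $\hat\psi=0$ on $H$.

For $\lambda\in[1-2q,1]$ put $w_\lambda=\lambda^{-R}\chi_{Y\setminus H}$. By~(\ref{e.K}),
\begin{equation}\label{e.w}
1-\lambda\le w_\lambda-1\le KR\,(1-\lambda)\qquad\text{on }Y\setminus H.
\end{equation}
Thus $\|w_\lambda-1\|_{L^1}\le\epsilon_1+2Kq\int R\to0$ as $\epsilon\to0$, and $w_\lambda$ is a weight. Let $u_\lambda$ be the corresponding density, and define
\[
\varphi_\lambda(x,\ell)=\lambda^{-\ell}u_\lambda(x)\,\chi_{\Delta^+}(x,\ell),\qquad
m(\lambda)=\int_Hu_\lambda,\qquad D(\lambda)=\int(1-w_\lambda)\,u_\lambda .
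\]
Since $\hat\varphi_\lambda=\lambda w_\lambda u_\lambda$, equations~(\ref{e.base}) and~(\ref{e.Pn}) give
\begin{equation}\label{e.defect}
\p_n\varphi_\lambda+\lambda D(\lambda)\,r=\lambda\varphi_\lambda,
\end{equation}
where $r$ is extended by zero off the base.

\begin{lemma}\label{lem.family}\
\begin{enumerate}
\item The functions $m$ and $D$ are continuous, and $e^{-C}\epsilon_1\le m\le M\epsilon_1$.
\item $D(1)=m(1)>0$, while $D\le-q/2$ on $[1-2q,1-q]$.
\item As $\epsilon\to0$, $\varphi_\lambda\to\varphi_*$ in $L^1(\Delta)$ for any choice of $\lambda=\lambda(\epsilon)\in[1-2q,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Lemma~\ref{lem.series} and~(\ref{e.bounds}). Clearly $D(1)=m(1)$. If $\lambda\le1-q$, then~(\ref{e.w}) gives $D\le m-q(1-m)$, and $m=o(q)$ by~(\ref{e.sizes}). This proves part 2. For part 3, $u_\lambda\to u_*$ uniformly by Lemma~\ref{lem.series}, so $\varphi_\lambda\to\varphi_*$ pointwise. As $0\le\varphi_\lambda\le KM$ and $\nu$ is finite, dominated convergence applies.
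\end{proof}

\subsection{The ACCIM and its limit}

The open system can now be dealt with at once. This subsection is not used later.

\begin{theorem}\label{th.accim}
For all large $n$, exactly one probability density on $\Delta^+$ is a strictly positive eigenfunction of $\p_n$ whose restriction to $Y$ lies in $\K$. Its eigenvalue satisfies $1-\lambda_n\asymp\epsilon_1$, and it converges in $L^1(\Delta)$ to the invariant density $\varphi_*/\int\varphi_*$ as $n\to\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.family}, $D$ has a zero $\lambda_n\in(1-q,1)$. By~(\ref{e.defect}), $\varphi_{\lambda_n}/\int\varphi_{\lambda_n}$ is an eigenfunction, and Lemma~\ref{lem.family} gives its limit. At $\lambda=\lambda_n$ we have $m=\int_{Y\setminus H}(w_\lambda-1)u_\lambda\asymp1-\lambda$, by~(\ref{e.w}) and~(\ref{e.bounds}). Hence $1-\lambda_n\asymp\epsilon_1$.

Any eigenfunction as in the statement has the form $\lambda^{-\ell}u(x)$, so it lies between two positive multiples of $\varphi_{\lambda_n}$. Iterating the positive operator $\p_n$ forces $\lambda=\lambda_n$. Then $u=P(w_\lambda u)$, so $u/\int u$ solves~(\ref{e.base}) and equals $u_{\lambda_n}$.
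\end{proof}

\section{The second eigenfunction}\label{sec.second}

\subsection{The perturbation and its tower}

The random perturbation of~\cite{FMS11} moves a point $z$ to $T(z)$, unless $T(z)\in[0,\epsilon_0)$. In that case it moves $z$ to $T(\xi)$, where $\xi$ is drawn independently and uniformly from $H$. Let $\LT$ be its transfer operator on $L^1[0,1]$.

To lift the process, keep a second piece $\Delta^-$ of the tower, with levels
\[
\Delta^-_0=H\times\{1\},\qquad\Delta^-_\ell=Y_{n+1}\times\{\ell+1\}\quad(1\le\ell<n).
\]
By~(\ref{e.proj}), the points of $\Delta^\epsilon=\Delta^+\cup\Delta^-$ which $T\circ\Phi$ sends into $[0,\epsilon_0)$ are those of $H\times\{0\}$ and $(H\setminus Y_{n+1})\times\{1\}$. Let these jump to a uniformly distributed point of $\Delta^-_0$, and let all other points move by $F$. The resulting transfer operator $\Leps$ on $L^1(\Delta^\epsilon)$ is that of \cite[Section~5]{FMS11}, where $\Delta^-_0$ is relabelled as $[0,\epsilon_1)$. Since $\Phi\circ F=T\circ\Phi$ and $\Phi(\xi,1)=T(\xi)$, each step of this process projects to a step of the first. That is,
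\begin{equation}\label{e.semi}
\Pi\,\Leps=\LT\,\Pi .
\end{equation}

Suppose that $\psi$ takes a constant value $a_\ell$ on each $\Delta^-_\ell$. Then $\Leps\psi$ takes constant values $a'_\ell$ there, and directly from the definition,
\begin{equation}\label{e.L}
\begin{gathered}
\Leps\psi=\p_n\psi+\epsilon_2\,a_{n-1}\,r\quad\text{on }\Delta^+,\\
a'_0=(1-q)\,a_0+\frac1{\epsilon_1}\int_H\psi(\cdot,0),\qquad a'_\ell=a_{\ell-1}\quad(1\le\ell<n).
\end{gathered}
\end{equation}
Following~\cite{FMS11}, let $\cone$ be the set of such functions which satisfy:
\begin{enumerate}
\item[(C1)] on $\Delta^+$, $\psi$ is strictly positive, has integral $\frac12$, obeys~(\ref{e.reg}) within each level, and $\psi(x,\ell)\le G\,(1-g/n)^{-\ell}$;
\item[(C2)] on $\Delta^-$, $\psi$ is strictly negative, has integral $-\frac12$, and $|a_\ell|\le\Lambda^{-\ell}|a_0|$.
\end{enumerate}
By~(\ref{e.K}), condition (C2) implies
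\begin{equation}\label{e.level}
\epsilon_2|a_\ell|\le Kq\,\epsilon_1|a_0|\le Kq/2\qquad(0\le\ell<n).
\end{equation}

\subsection{Existence and location of the eigenvalue}

\begin{theorem}\label{th.second}
Let $G=M/2$ and $g=(K+1)\kappa$. The following hold for all sufficiently small $\epsilon$.
\begin{enumerate}
\item $\Leps$ has an eigenfunction $\psi^\epsilon\in\cone$ whose eigenvalue satisfies
\[
\frac{\epsilon_2}{\epsilon_1}<1-\lambda^\epsilon\le\frac{\epsilon_2}{\epsilon_1}+2KM\epsilon_1<\frac{2\epsilon_2}{\epsilon_1}.
\]
\item The map $\psi\mapsto\Leps\psi/\|\Leps\psi\|_{L^1}$ sends $\cone$ into itself.
\end{enumerate}
\end{theorem}

{\em Comments on the proof:\/} In~\cite{FMS11}, part 2 is the route to the eigenfunction. Here nothing depends on it. Since it belongs to the original statement, we check it in Section~\ref{sec.cone}.
\medskip

\begin{proof}[Proof of part 1]
Extend $\varphi_\lambda$ to a function $\psi_\lambda$ on $\Delta^\epsilon$ by the values
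\[
a_\ell=\lambda^{n-\ell}D(\lambda)/\epsilon_2 .
\]
Then $\epsilon_2a_{n-1}=\lambda D(\lambda)$, so~(\ref{e.defect}) and~(\ref{e.L}) show that $\Leps\psi_\lambda=\lambda\psi_\lambda$ off $\Delta^-_0$. On $\Delta^-_0$ this equation reads $(1-q)a_0+m(\lambda)/\epsilon_1=\lambda a_0$, or equivalently
\begin{equation}\label{e.scalar}
(\lambda-1+q)\,\lambda^nD(\lambda)=q\,m(\lambda).
\end{equation}
By Lemma~\ref{lem.family}, both sides are continuous and the right side lies in $(0,qM\epsilon_1]$. At $\lambda=1-q$ the left side is zero. At $\lambda=1-q-2KM\epsilon_1$, which exceeds $1-2q$ by~(\ref{e.sizes}), the left side is at least
\[
2KM\epsilon_1\cdot K^{-1}\cdot q/2=qM\epsilon_1 .
\]
So~(\ref{e.scalar}) has a root $\lambda=\lambda^\epsilon$ in the stated range.

The eigenfunction $\psi_\lambda$ is positive on $\Delta^+$, and negative on $\Delta^-$ because $D(\lambda)<0$. Its integral is zero, since $\Leps$ preserves integrals and $\lambda\ne1$. Hence $\psi^\epsilon=\psi_\lambda/(2\int\varphi_\lambda)$ has integral $\pm\frac12$ on $\Delta^\pm$. Its restriction to $Y$ lies in $\K$, and is at most $G$ by~(\ref{e.bounds}). The rest of (C1) and (C2) follows from $\lambda\ge\Lambda\ge1-g/n$.
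\end{proof}

\subsection{Projection to the interval}

\begin{theorem}\label{th.interval}
With all limits taken in $L^1[0,1]$ as $\epsilon\to0$:
\begin{enumerate}
\item $\LT f\to\p_Tf$ for every $f\in L^1[0,1]$;
\item $\LT$ fixes a probability density $f^\epsilon$, and $f^\epsilon\to f^*$;
\item $h^\epsilon=\Pi\psi^\epsilon$ is an eigenfunction of $\LT$ with eigenvalue $\lambda^\epsilon$, and $[h^\epsilon]^+\to\frac12f^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em 1.} The perturbation only redistributes the mass which $\p_Tf$ places on $[0,\epsilon_0)$. So the difference has norm at most $2\int_0^{\epsilon_0}|\p_Tf|$, which tends to $0$.

{\em 2.} As $D(1)=m(1)$, the value $\lambda=1$ also solves~(\ref{e.scalar}). Thus $\psi_1$ is a positive fixed point of $\Leps$. Its mass on $\Delta^-$ is $m(1)(q^{-1}+n-1)$, which tends to $0$ by~(\ref{e.sizes}). Hence $\psi_1\to\varphi_*$ in $L^1(\Delta)$ by Lemma~\ref{lem.family}. By~(\ref{e.semi}) and the continuity of $\Pi$, we may take $f^\epsilon=\Pi\psi_1/\int\psi_1$.

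{\em 3.} The eigenvalue equation follows from~(\ref{e.semi}). Write $h^\epsilon=\sigma_+-\sigma_-$, where $\sigma_\pm=\Pi(|\psi^\epsilon|\chi_{\Delta^\pm})\ge0$. Lemma~\ref{lem.family} gives $\sigma_+\to\frac12f^*$. Fix $J\ge1$. When $n>J$, only the top $J$ levels of $\Delta^-$ project into $(x_J,1]$, by~(\ref{e.proj}). Using~(\ref{e.level}),
\[
\|\sigma_+-[h^\epsilon]^+\|_{L^1}=\int_0^1\min\{\sigma_+,\sigma_-\}\le\int_0^{x_J}\sigma_++\frac{JKq}2\ \longrightarrow\ \frac12\int_0^{x_J}f^*
\]
as $\epsilon\to0$. Letting $J\to\infty$ shows that $[h^\epsilon]^+\to\frac12f^*$. In particular $h^\epsilon\ne0$ for small $\epsilon$.
\end{proof}

\subsection{Invariance of the cone}\label{sec.cone}

We follow the mass balance in the proof of \cite[Theorem~5.4]{FMS11}, with Lemma~\ref{lem.subtract} replacing the regularity calculation made there.
\medskip

\begin{proof}[Proof of Theorem~\ref{th.second}, part 2]
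Let $\psi\in\cone$. The masses which pass between the two towers in one step are $b_+=\int_H\psi(\cdot,0)$ and $b_-=\epsilon_2|a_{n-1}|$. Summing~(\ref{e.level}) over the levels gives $\frac12\le(1+K\kappa)\epsilon_1|a_0|$, whereas $b_+\le G\epsilon_1=o(q)$. So for small $\epsilon$, uniformly in $\psi$,
\[
b_+\le q\,\epsilon_1|a_0|\le q/2\qquad\text{and}\qquad b_-\le Kq/2 .
\]

{\em The negative tower:\/} By~(\ref{e.L}), $a'_0\le(1-2q)a_0\le\Lambda a_0<0$. For $\ell\ge1$ it follows that $a'_\ell=a_{\ell-1}<0$ and $|a'_\ell|\le\Lambda^{1-\ell}|a_0|\le\Lambda^{-\ell}|a'_0|$.

{\em The positive tower:\/} Positivity and~(\ref{e.reg}) are inherited above the base. On the base, $\Leps\psi=P\hat\psi-b_-r$. By (C1), $\psi\le Ge^{2g}$ for large $n$. Since $\nu$ is finite, there is therefore a constant $L$ such that the levels $\ell\ge L$ of $\Delta^+$ carry mass at most $\frac14$. Some level $\ell<L$ then has mass at least $1/(4L)$, and on it $\psi\ge e^{-C}/(4L)$ by~(\ref{e.reg}). This level contains $Y_{\ell+1}\times\{\ell\}$, so
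\[
\int\hat\psi\ge\frac{e^{-C}}{4L}\min_{k\le L}|Y_k| .
\]
The right side is a positive constant and $b_-\to0$. So for small $\epsilon$, Lemma~\ref{lem.subtract} puts $P\hat\psi-b_-r$ in $\K$. Its integral is positive, so it is strictly positive.

{\em Normalisation:\/} We now know the signs of $\Leps\psi$, and its integral over $\Delta^\pm$ is $\pm(\frac12-b_+-b_-)$. Hence
\[
\|\Leps\psi\|_{L^1}=1-2(b_++b_-)\ge1-(K+1)q\ge1-g/n .
\]
After division by this norm, the integrals are $\pm\frac12$ and the upper bound in (C1) holds for $\ell\ge1$. For $\ell=0$ it follows from~(\ref{e.bounds}).
\end{proof}

{\em Note:\/} In~\cite{FMS11}, regularity is measured by $\beta^{s(x,y)}$ rather than $d(x,y)$, where $s$ counts returns to $Y$ before separation in the original or the revised tower. The theorems hold in that form too. Each return expands distances by at least $\beta^{-1}$, so $d\le\beta^s\le1$, and the eigenfunctions above are also regular with respect to $\beta^s$. For the original tower, $\beta^s$ satisfies (JF), so Section~\ref{sec.first}, including uniqueness, applies to it unchanged. For the revised tower, $\beta^s$ satisfies the second inequality of (JF) for all $k$, and the first for $k\le n$. Since $\hat\psi$ vanishes on $H$, the last proof uses nothing more.

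\end{document}
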